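\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,esint}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\disp}{disp}

\begin{document}
\title{H\"older gradient estimates for singular or degenerate parabolic systems in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain interior $C^{1,\alpha}$ estimates for vector-valued solutions of
\[
u_t=|\nabla u|^{\kappa}\diver(|\nabla u|^{p-2}\nabla u)+f
\]
for all $p>1$, $\kappa>1-p$ and $f\in L^q$ with $q>n+2$, and for more general non-divergence parabolic systems with Uhlenbeck structure. The estimates are uniform under regularization, and they yield global solutions of the Cauchy problem with H\"older continuous gradient. Such estimates were known for $\kappa=0$ (DiBenedetto--Friedman) and for a single equation with $f=0$ (Imbert--Jin--Silvestre) or with bounded $f$. The proof needs neither a comparison principle nor a conservation law for $u$.
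\end{abstract}

\section{Introduction}

This paper concerns maps $u$ from a domain of $\R^n\times\R$ to $\R^N$ which solve
\begin{equation}\label{eq:model}
u_t=|\nabla u|^{\kappa}\diver(|\nabla u|^{p-2}\nabla u)+f,
\end{equation}
with $p>1$ and $\kappa>1-p$.

For $\kappa=0$, \eqref{eq:model} is the parabolic $p$-Laplace system. Following Uhlenbeck's theorem \cite{Uh} on stationary solutions, the H\"older continuity of $\nabla u$ was proved by DiBenedetto--Friedman \cite{DF} and Wiegner \cite{Wi}. See Choe \cite{Ch} for $p$ close to $1$, Kuusi--Mingione \cite{KM} for source terms, and Ok--Scilla--Stroffolini \cite{OSS} for general growth. These proofs depend on the divergence form of the system.

For $N=1$ and $f=0$, the same regularity was proved by Jin--Silvestre \cite{JS} for the normalized equation $\kappa=2-p$, and by Imbert--Jin--Silvestre \cite{IJS} for every $\kappa>1-p$. Later work treats bounded source terms \cite{AP,At,AR}, unbounded source terms when $\kappa=2-p$ \cite{ABM}, fully nonlinear diffusions \cite{LLY}, and the time derivative \cite{LY}. Degenerate elliptic equations with $L^q$ data are studied in \cite{KL}. These papers work with viscosity solutions, and it is pointed out in \cite{IJS} that such methods do not reach systems. We know of no H\"older gradient estimate for general $p$ and $\kappa\ne0$ when $N\ge2$. Some structure is certainly needed, since even uniformly elliptic systems have solutions that are not Lipschitz \cite{SY}.

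Write $u_i=\partial_iu\in\R^N$ and sum over repeated indices. We consider the systems
\begin{equation}\label{eq:general}
u_t=d(|\nabla u|)\Big(\Delta u+b(|\nabla u|)\frac{u_j\cdot u_{ij}}{|\nabla u|^2}\,u_i\Big)+f,
\end{equation}
where $d>0$ and $b$ are smooth on $(0,\infty)$, $d(1)=1$, and for some $\Lambda\ge1$,
\begin{equation}\label{eq:structure}
\frac1\Lambda\le1+b(s)\le\Lambda,\qquad |sb'(s)|\le\Lambda,\qquad \frac1\Lambda\le1+\frac{sd'(s)}{d(s)}\le\Lambda .
\end{equation}
The system \eqref{eq:model} is the case $b=p-2$ and $d(s)=s^\gamma$, with $\gamma=p+\kappa-2>-1$.

There is no notion of viscosity solution for \eqref{eq:general}. We work with \emph{limit solutions}, which are local uniform limits of smooth solutions of the regularized system \eqref{eq:reg} below. The precise definition is in Section \ref{sec:approx}. Let $Q_r=B_r\times(-r^2,0]$ and $Q_r(z)=z+Q_r$.

\begin{theorem}\label{thm:main}
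Assume \eqref{eq:structure}, and let $n,N\ge1$ and $q>n+2$. Let $u$ be a limit solution of \eqref{eq:general} in $Q_1$ with $\|u\|_{L^\infty(Q_1)}+\|f\|_{L^q(Q_1)}\le L$. Then for all $(x,t),(y,s)\in Q_{1/2}$,
\begin{gather*}
|\nabla u(x,t)|\le C,\qquad|\nabla u(x,t)-\nabla u(y,s)|\le C\big(|x-y|^\alpha+|t-s|^{\alpha/2}\big),\\
|u(x,t)-u(x,s)|\le C|t-s|^{(1+\alpha)/2}.
\end{gather*}
Here $\alpha\in(0,1)$ depends only on $n,N,\Lambda,q$, and $C$ depends only on these numbers and $L$.
\end{theorem}

\begin{theorem}\label{thm:existence}
Assume \eqref{eq:structure}. Let $u_0:\R^n\to\R^N$ be Lipschitz, and let $f\in L^q(\R^n\times(0,\infty))$ with $q>n+2$. Then \eqref{eq:general} has a limit solution in $\R^n\times(0,\infty)$ which is continuous up to $t=0$ and equals $u_0$ there.
\end{theorem}

Theorem \ref{thm:main} contains the theorem of \cite{IJS}. For unbounded $f$ and $\kappa\notin\{0,2-p\}$ it appears to be new even when $N=1$. The condition $q>n+2$ is already necessary for the heat equation, and the appendix shows that $\kappa>1-p$ is necessary too. We do not prove that limit solutions are unique, and we do not find the best $\alpha$.

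The outline of the proof is the classical alternative of \cite{Uh,DF}, which also underlies \cite{JS,IJS}. At each scale, either the supremum of $|\nabla u|$ decreases, or $\nabla u$ is close to a nonzero constant matrix. The difficulty is the set where $|\nabla u|$ is small. We have no estimate for $\nabla^2u$ there: even for $N=1$, the $L^2$ estimates in \cite{DPZZ,FPS} need restrictions on $p$ and $\kappa$. When $\kappa=0$ one avoids this set by integrating by parts, and when $N=1$ one uses barriers. Two new arguments replace these tools.

The first one, in Section \ref{sec:time}, bounds the oscillation of $u$ in time. We show that if $u$ travels far in a short time, then its gradient must drop by a fixed factor. This can be iterated, and so a solution which moves too fast has a critical point. Regularized solutions have none, in the appropriate sense.

The second one, Lemma \ref{lem:cacc}, is a Caccioppoli inequality. The system for $\nabla u$ contains a term quadratic in $\nabla^2u$, which could cause the energy to concentrate. We exclude this by returning to the undifferentiated system, and integrating by parts in time on the set where $|\nabla u|$ is small.

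All the estimates are proved for smooth solutions of
\begin{equation}\label{eq:reg}
u_t=d(v)\Big(\Delta u+b(v)\frac{u_j\cdot u_{ij}}{v^2}\,u_i\Big)+f,\qquad v=(|\nabla u|^2+\eps^2)^{1/2},
\end{equation}
and they do not depend on $\eps$. Section \ref{sec:bernstein} contains a differential inequality for $v$. Sections \ref{sec:time} and \ref{sec:gradient} give H\"older estimates when $v\le1$, and Section \ref{sec:lip} removes this assumption. We pass to the limit in Section \ref{sec:approx}.

\section{A differential inequality for the gradient}\label{sec:bernstein}

In Sections \ref{sec:bernstein}--\ref{sec:lip}, a \emph{solution} is a smooth solution of \eqref{eq:reg}, with $\eps\ge0$, such that $v>0$ everywhere. A constant is \emph{universal} if it depends only on $n,N,\Lambda,q$. Constants $C,c>0$ are universal, and a subscript indicates further dependence.

The last condition in \eqref{eq:structure} implies
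\begin{equation}\label{eq:growth}
s^\Lambda\le\frac{s\,d(Ms)}{d(M)}\le s^{1/\Lambda}\qquad\text{for }0<s\le1,\ M>0 .
\end{equation}
In particular, $sd(s)\le1$ for $s\le1$ and $sd(s)\ge1$ for $s\ge1$. The \emph{$(M,r)$-rescaling} of $u$ is
\[
\tilde u(x,t)=\frac1{Mr}\,u\Big(rx,\frac{r^2t}{d(M)}\Big).
\]
It solves \eqref{eq:reg} with $\eps/M$, $d(Ms)/d(M)$ and $b(Ms)$ in place of $\eps$, $d(s)$ and $b(s)$, so $\Lambda$ is unchanged. At corresponding points $\tilde v=v/M$, and on corresponding domains
\begin{equation}\label{eq:fscale}
\tilde f=\frac r{Md(M)}f,\qquad\|\tilde f\|_{L^q}^q=\frac{r^{q-n-2}}{M\,(Md(M))^{q-1}}\|f\|_{L^q}^q .
\end{equation}

We write $d=d(v)$ and $b=b(v)$, and set
\[
\ell=\log v,\qquad A=\frac{|\nabla^2u|}{v},\qquad a_{ij}=\delta_{ij}+b\,\frac{u_i\cdot u_j}{v^2},\qquad\cL w=w_t-\partial_i(d\,a_{ij}w_j).
\]
The eigenvalues of $(a_{ij})$ lie in $[\Lambda^{-1},\Lambda]$. Since $\ell_i=u_j\cdot u_{ij}/v^2$, the system reads $u_t=d(\Delta u+b\ell_iu_i)+f$, and
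\begin{equation}\label{eq:basic}
|\nabla\ell|\le A,\qquad|\nabla(d\,a_{ij})|\le CdA,\qquad|u_t|+|\cL u|\le C(dvA+|f|).
\end{equation}

The following computation is of Bernstein type.

\begin{lemma}\label{lem:bernstein}
There is a universal $K\ge3$ with the following property. Let $u$ be a solution with $v\le1$, and let
\[
h=(v^Kd)^{1/2}A,\qquad g_i=v^{K-2}u_i\cdot f .
\]
Then
\begin{equation}\label{eq:bernstein}
\frac1K\cL v^K+\frac12h^2\le\diver g+C|f|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiate the system in $x_k$ and multiply by $u_k$. Since $u_k\cdot\Delta u_k=v^2(\Delta\ell+2|\nabla\ell|^2-A^2)$, we get
\[
\ell_t=d\,(a_{ij}\ell_{ij}-A^2+\mathcal R)+v^{-2}u_k\cdot f_k,
\]
where
\[
\mathcal R=(2+b)|\nabla\ell|^2+vb'\frac{|\ell_iu_i|^2}{v^2}+\frac{vd'}{d}\,\frac{\ell_ku_k\cdot(\Delta u+b\ell_iu_i)}{v^2}.
\]
Here $|\mathcal R|\le CA|\nabla\ell|$. Using \eqref{eq:basic},
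\[
\frac1K\cL v^K=v^K(\cL\ell-Kd\,a_{ij}\ell_i\ell_j)\le v^Kd\Big(-A^2+CA|\nabla\ell|-\frac K\Lambda|\nabla\ell|^2\Big)+v^{K-2}u_k\cdot f_k,
\]
with $C$ independent of $K$. Fix $K\ge\Lambda+2$ so large that the bracket is at most $-\frac34A^2$. The last term is at most
\[
\diver g+Cv^{K-1}A|f|\le\diver g+\tfrac14h^2+Cv^{K-2}d^{-1}|f|^2,
\]
and $v^{K-2}d^{-1}\le1$ by \eqref{eq:growth}.
\end{proof}

The operator $\cL$ is uniformly parabolic only where $v$ is bounded below. A truncation takes care of this.

\begin{lemma}\label{lem:truncation}
Let $w,G,G_0$ be smooth with $\cL w\le\diver G+G_0$. Let $\psi$ be smooth with $0\le\psi',\psi''\le B$. Suppose that $0<\sigma\le v\le1$ wherever $\psi'(w)>0$. Then $\bar w=\psi(w)$ satisfies, in the weak sense,
\begin{equation}\label{eq:linear}
\bar w_t-\partial_i(\bar a_{ij}\bar w_j)\le\diver\bar G+\bar G_0,
\end{equation}
where $C_\sigma^{-1}I\le(\bar a_{ij})\le C_\sigma I$, $|\bar G|\le B|G|$ and $|\bar G_0|\le B|G_0|+C_\sigma B|G|^2$.
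\end{lemma}

\begin{proof}
We have
\[
\cL\bar w\le\diver(\psi'G)+\psi'G_0+\psi''\big(|G||\nabla w|-d\,a_{ij}w_iw_j\big).
\]
Where $\psi'(w)>0$, the last bracket is at most $C_\sigma|G|^2$, and we set $\bar a_{ij}=d\,a_{ij}$. Elsewhere $\psi''(w)=0$ and $\nabla\bar w=0$, and we set $\bar a_{ij}=\delta_{ij}$.
\end{proof}

We shall use two standard facts from the De Giorgi--Nash--Moser theory of \eqref{eq:linear}; see \cite[Chapter III]{LSU} and \cite[Chapter VI]{Li}. Fix $\bar q=(q+n+2)/2$, and let $\mathcal N=\|\bar G\|_{L^{\bar q}}+\|\bar G_0\|_{L^{\bar q/2}}$.
\begin{itemize}
\item[(A)] If \eqref{eq:linear} holds in $B_1\times[s,t]$ with $t-s\le1$, and $\bar w\le0$ on the parabolic boundary, then $\bar w\le C_\sigma\mathcal N$.
\item[(B)] For each $\mu>0$ there is $c_{\mu,\sigma}\in(0,1)$ such that the following holds. If \eqref{eq:linear} holds in $Q_1$, with $\bar w\le1$, $|\{\bar w\le0\}|\ge\mu$ and $\mathcal N\le c_{\mu,\sigma}$, then $\bar w\le1-c_{\mu,\sigma}$ in $Q_{c_{\mu,\sigma}}$.
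\end{itemize}

\section{H\"older estimates in time}\label{sec:time}

We first show that $v^K(1+|u|^2)$ cannot grow much in a short time. Hence, if $|u|$ quickly becomes large, $v$ must become small.

\begin{lemma}\label{lem:short}
For all $R\ge1$ and $\sigma\in(0,1]$ there is $\nu\in(0,1)$, depending only on $R$, $\sigma$ and universal constants, with the following property. Let $u$ be a solution in $B_1\times[s,t]$ with $v\le1$, $|u|\le R$ and
\[
t-s+\int_s^t\!\!\int_{B_1}|f|^{\bar q}\le\nu .
\]
Then
\[
\sup_{B_{1/2}\times\{t\}}v^K(1+|u|^2)\le\sup_{B_1\times\{s\}}v^K(1+|u|^2)+\sigma .
\]
\end{lemma}

\begin{proof}
Take $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ in $B_{1/2}$. Let $\phi=(1+|u|^2)\eta^2$ and $w=v^K\phi$. By \eqref{eq:basic},
\[
|\nabla\phi|\le C_R\eta,\qquad\cL\phi\le C_R\big(d\,\eta A+d+|f|\big).
\]
Also $v^Kd\le1$, and so $v^KdA\le h$. Therefore Lemma \ref{lem:bernstein} gives
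\begin{align*}
\cL w&=\phi\,\cL v^K+v^K\cL\phi-2Kv^Kd\,a_{ij}\ell_i\phi_j\\
&\le-\tfrac K2\eta^2h^2+\diver(K\phi g)+C_R\big(\eta h+1+|f|^2\big)\\
&\le\diver(K\phi g)+C_R(1+|f|^2).
\end{align*}
Let $w_0=\sup w(\cdot,s)$. Choose $\psi$ as in Lemma \ref{lem:truncation}, with $B\le C/\sigma$, such that $\psi(\varsigma)=0$ for $\varsigma\le w_0+\sigma/3$ and $\psi(\varsigma)\ge\varsigma-w_0-2\sigma/3$ for all $\varsigma$. Where $\psi'(w)>0$ we have $v^K\ge\sigma/(6R^2)$. Since $|g|\le|f|$, Lemma \ref{lem:truncation} and (A) give $\psi(w)\le C_{R,\sigma}\nu^{1/\bar q}$. This is at most $\sigma/3$ when $\nu$ is small.
\end{proof}

\begin{lemma}\label{lem:time}
Let $u$ be a solution in $B_1\times I_0$, where $I_0$ is an interval of length at most $1$. If $v\le1$ and $\|f\|_{L^q}\le1$, then
\[
\osc_{B_1\times I_0}u\le C .
\]
\end{lemma}

\begin{proof}
Let $\Theta(\cdot,t)$ be the Hardy--Littlewood maximal function of $|f(\cdot,t)|^{\bar q}\chi_{B_1}$. Since $q/\bar q>1$, we have $\|\Theta\|_{L^{q/\bar q}}\le C$. So there is $x_0\in B_{1/2}$ with $\int_{I_0}\Theta(x_0,t)\,dt\le C$. For $I=[s,t]\subset I_0$, define
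\[
\langle I\rangle=\int_I\big(1+\Theta(x_0,\cdot)\big),\qquad\disp I=|u(x_0,t)-u(x_0,s)| .
\]
As $|\nabla u|\le1$, it is enough to bound $\disp I$.

Fix $D>1$ with $3(D-1)^{-2}\le2^{-K\Lambda}$. Let $V$ be a large universal constant, chosen below. For $0<M\le1$ put $r_M=\frac12Md(M)\le\frac12$. We call a compact interval $I\subset I_0$ \emph{$M$-fast} if
\[
v\le M\ \text{ in }B_{r_M}(x_0)\times I\qquad\text{and}\qquad\disp I\ge2DMr_M+V\langle I\rangle .
\]

We claim that every $M$-fast interval contains a $2^{-\Lambda}M$-fast interval. This implies the lemma. Indeed, a $1$-fast interval would contain a nested sequence of $2^{-j\Lambda}$-fast intervals, and at a common point $t_*$ we would have $v(x_0,t_*)=0$. This is impossible, so $\disp I\le D+V\langle I\rangle\le C$ for every $I$.

To prove the claim, write $r=r_M$. Let $I=[t_0,t_1]$ be an $M$-fast subinterval of the given interval with the least length. It exists by continuity, and $t_0<t_1$. Every proper closed subinterval $J'$ of $I$ satisfies $\disp J'<2DMr+V\langle J'\rangle$. Given a nondegenerate interval $J=[s,t]\subset I$, we apply this to $[t_0,s]$ and $[t,t_1]$. The triangle inequality gives
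\begin{equation}\label{eq:lowerspeed}
\disp J\ge V\langle J\rangle-2DMr .
\end{equation}

Let $t'$ be the last time in $I$ at which $\disp[t_0,t']=DMr$. Fix $t\in[t',t_1]$. Then $\disp[t_0,t]\ge DMr$, so there is a last time $s\in[t_0,t)$ with $\disp[s,t]=DMr$. By \eqref{eq:lowerspeed}, the interval $J=[s,t]$ satisfies $\langle J\rangle\le3DMr/V$.

Let $\tilde u$ be the $(M,r)$-rescaling of $u(x_0+\cdot,\cdot)-u(x_0,s)$, and let $\tilde J$ be the rescaled interval. Since $r^2/d(M)=Mr/2$ and $\tilde f=f/2$,
\[
|\tilde J|+\int_{\tilde J}\int_{B_1}|\tilde f|^{\bar q}\le\frac{C\langle J\rangle}{Mr}\le\frac{CD}V .
\]
By the choice of $s$, we have $|\tilde u|\le2D+1$ in $B_1\times\tilde J$. Moreover, $|\tilde u|\le1$ at the initial time and $|\tilde u|\ge D-1$ at the final time. Choose $V$ so that Lemma \ref{lem:short} applies with $R=2D+1$ and $\sigma=1$. It gives $\tilde v^K(D-1)^2\le3$ in $B_{1/2}$ at the final time. As $t$ was arbitrary,
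\[
v\le M':=2^{-\Lambda}M\qquad\text{in }B_{r/2}(x_0)\times[t',t_1].
\]
By \eqref{eq:growth}, $r_{M'}\le r/2$. Finally,
\[
\disp[t',t_1]\ge\disp I-DMr\ge DMr+V\langle I\rangle\ge2DM'r_{M'}+V\langle[t',t_1]\rangle .
\]
So $[t',t_1]$ is $M'$-fast.
\end{proof}

Applying the lemma to the $(1,\sqrt{t-s})$-rescaling gives the following.

\begin{corollary}\label{cor:time}
Let $u$ be a solution in $B_r(x)\times[s,t]$ with $t-s\le r^2\le1$, $v\le1$ and $\|f\|_{L^q}\le1$. Then $|u(x,t)-u(x,s)|\le C(t-s)^{1/2}$.
\end{corollary}

\section{H\"older estimates for the gradient}\label{sec:gradient}

Throughout this section, $u$ is a solution in $Q_1$ with $v\le1$. We begin with the case in which $v$ stays away from $1$ on a set of definite measure.

\begin{lemma}\label{lem:degenerate}
For each $\mu\in(0,\frac12)$ there are $\nu,\tau_1,\rho\in(0,1)$, depending only on $\mu$ and universal constants, such that if
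\[
|\{v\le1-\mu\}\cap Q_1|\ge\mu\qquad\text{and}\qquad\|f\|_{L^q(Q_1)}\le\nu,
\]
then $v\le\rho$ in $Q_{\tau_1}$.
\end{lemma}

\begin{proof}
Let $\psi$ be smooth and convex, zero on $(-\infty,(1-\mu)^K]$, strictly increasing afterwards, with $\psi(1)=1$. By Lemmas \ref{lem:bernstein} and \ref{lem:truncation}, we may apply (B) to $\psi(v^K)$.
\end{proof}

The opposite case needs some notation. Let
\[
P=(u_1,\dots,u_n,\eps)\in(\R^N)^n\times\R,\qquad H=h+|f|,
\]
so that $v=|P|$. For $\xi=(\xi_1,\dots,\xi_n,\xi_*)$ in the same space, write $\xi x=x_i\xi_i\in\R^N$ and
\[
E(r,\xi)=\fint_{Q_r}\big(|P-\xi|^2+r^2h^2\big).
\]
Fix a smooth function $\omega$ with $0\le\omega\le1$, $\omega(X)=0$ for $|X|\le\frac18$, and $\omega(X)=1$ for $|X|\ge\frac14$. We also write $\omega$ for $\omega(P)$. Let $S=\{v\le\frac14\}$. If $|\xi|\ge\frac12$, then $|P-\xi|\ge\frac14$ on $S$.

On $\{v\ge\frac18\}$ we have $|\nabla^2u|+|u_t|\le CH$. Let $G(X)$ be a $C^2$ function on $\{|X|\le1\}$ which is constant on $\{|X|\le\frac18\}$, and let $G_k=\partial G/\partial X_k\in\R^N$. For each time and each $\phi\in C_c^1(B_1)$,
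\begin{equation}\label{eq:chain}
\begin{gathered}
\int\phi\,\partial_tG(P)\,dx=-\int\partial_k\big(\phi\,G_k(P)\big)\cdot u_t\,dx,\\
\big|\partial_k\big(\phi\,G_k(P)\big)\cdot u_t\big|\le C\|G\|_{C^2}\big(H|\nabla\phi|+H^2|\phi|\big).
\end{gathered}
\end{equation}
In a sequence of solutions $u^m$, we always allow $d,b,\eps$ and $f$ to depend on $m$.

\begin{lemma}\label{lem:compact}
Let $u^m$ be solutions with $v^m\le1$ in a cylinder $Q=B\times I$, and let $\|H^m\|_{L^2(Q)}\le C\delta_m$ with $0<\delta_m\le1$. Let $G^m$ be functions as above, bounded in $C^2$. If the sequence $G^m(P^m)/\delta_m$ is bounded in $L^2(Q)$, then it is bounded in $L^2(I;W^{1,2}(B))$ and relatively compact in $L^2(Q)$.
\end{lemma}

\begin{proof}
We have $|\nabla G^m(P^m)|\le CH^m$. By \eqref{eq:chain}, the time derivatives of $G^m(P^m)/\delta_m$ are bounded in $L^1(I;W^{-k,2}(B))$ for $k>1+n/2$. Now apply the Aubin--Lions--Simon theorem \cite[Corollary 4]{Si}.
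\end{proof}

\begin{lemma}\label{lem:start}
For each $\delta>0$ there is $\mu\in(0,\frac12)$, depending only on $\delta$ and universal constants, such that if
\[
|\{v\le1-\mu\}\cap Q_1|\le\mu\qquad\text{and}\qquad\|f\|_{L^q(Q_1)}\le\mu,
\]
then $E(\frac12,\xi)\le\delta$ for some $\xi$ with $|\xi|=1$.
\end{lemma}

\begin{proof}
Let $\zeta\ge0$ be smooth and vanish near the parabolic boundary of $Q_1$. Write \eqref{eq:bernstein} as
\[
\tfrac12h^2\le\partial_t\frac{1-v^K}K+\partial_i\big(v^{K-1}d\,a_{ij}\,\partial_j(v-1)+g_i\big)+C|f|^2 .
\]
Since $K\ge3$, we have $|v^{K-1}d\,a_{ij}|\le C$ and $|\nabla(v^{K-1}d\,a_{ij})|\le Ch$. We multiply by $\zeta^2$ and move both spatial derivatives off $v-1$. After Young's inequality,
\begin{equation}\label{eq:energy}
\iint h^2\zeta^2\le C\int_{B_1\times\{0\}}(1-v)\zeta^2+C_\zeta\iint_{Q_1}\big(1-v+|f|+|f|^2\big).
\end{equation}

Suppose that the lemma fails for solutions $u^m$ with $\mu_m\to0$. Then $v^m\to1$ in $L^1(Q_1)$. Taking $\zeta$ which also vanishes at $t=0$, we see that $H^m\to0$ in $L^2_{\rm loc}(B_1\times(-1,0))$. By Lemma \ref{lem:compact} with $\delta_m=1$, a subsequence of $\omega(P^m)P^m$ converges in $L^2_{\rm loc}$. The limit has zero spatial gradient, and zero time derivative by \eqref{eq:chain}. Hence $P^m\to\xi$ in $L^2(Q_1)$ for a constant $\xi$ with $|\xi|=1$.

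It remains to control the term at $t=0$ in \eqref{eq:energy}. By Corollary \ref{cor:time}, a subsequence of $u^m-u^m(0,0)$ converges locally uniformly in $B_1\times(-1,0]$. The limit is continuous, so its spatial gradient is $(\xi_1,\dots,\xi_n)$ at every time, including $t=0$. Thus $P^m(\cdot,0)\rightharpoonup\xi$ weakly in $L^2(B_1)$, and
\[
\int_{B_1\times\{0\}}(1-v^m)\le\int_{B_1\times\{0\}}(1-\xi\cdot P^m)\to0 .
\]
Now \eqref{eq:energy} gives $h^m\to0$ in $L^2(Q_{1/2})$. So $E(\frac12,\xi)\to0$, a contradiction.
\end{proof}

Our next aim is to show that a small excess decays. In the following two lemmas we assume that
\begin{equation}\label{eq:small}
\tfrac12\le|\xi|\le1,\qquad\iint_{Q_1}\big(|P-\xi|^2+H^2\big)\le\delta^2,\qquad\delta\le\delta_0,
\end{equation}
where $\delta_0$ is a small universal constant. Note that then $|S|\le16\delta^2$.

\begin{lemma}\label{lem:flat}
Under \eqref{eq:small}, we have $\osc_{Q_{1/2}}(u-\xi x)\le C\delta^{1/(2n)}$.
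\end{lemma}

\begin{proof}
The function $G(X)=1-\omega(X)+\omega(X)|X-\xi|^2$ is comparable to $|X-\xi|^2$ on the unit ball. Let $0\le\eta\in C_c^\infty(B_1)$ equal $1$ in $B_{1/2}$. The function $t\mapsto\int G(P)\eta\,dx$ has mean at most $C\delta^2$, and by \eqref{eq:chain} its total variation is at most $C\delta$. Hence $\int_{B_{1/2}}|P-\xi|^2dx\le C\delta$ for every $t\in(-1,0]$. Since $|P-\xi|\le2$, Morrey's inequality with exponent $2n$ gives
\[
\osc_{B_{1/2}}\big(u(\cdot,t)-\xi x\big)\le C\delta^{1/(2n)}\qquad\text{for every }t .
\]

Now fix $0\le\tilde\eta\in C_c^\infty(B_{1/2})$ with integral $1$. If $\delta_0$ is small, then $\int\omega\tilde\eta\,dx\ge\frac12$ for every $t$. Define $\bar u(t)\in\R^N$ by requiring that $Y=u-\xi x-\bar u(t)$ satisfy $\int\omega Y\tilde\eta\,dx=0$. Then $|Y|\le C\delta^{1/(2n)}$ and $|\nabla Y|\le2$ in $B_{1/2}$. Differentiating in time,
\[
\bar u'(t)\int\omega\tilde\eta\,dx=\int\omega u_t\tilde\eta\,dx+\int\omega_tY\tilde\eta\,dx .
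\]
By \eqref{eq:chain}, $\int_{-1}^0|\bar u'|\,dt\le C\iint(H+H^2)\le C\delta$. The lemma follows.
\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
Under \eqref{eq:small}, for $0<r\le\frac14$,
\[
\iint_{Q_r}h^2\le\frac C{r^2}\iint_{Q_{2r}}|P-\xi|^2+C\iint_{Q_1}|f|^2+C_r\,\delta^{2+1/(2n)} .
\]
\end{lemma}

\begin{proof}
Let $y=u-\xi x-u(0,0)$. By Lemma \ref{lem:flat}, $|y|\le\sigma:=C\delta^{1/(2n)}$ in $Q_{1/2}$. Let
\[
\lambda=|\xi|^{K-2},\qquad W=\omega\,(P-\xi),\qquad\Psi=\frac{v^K-|\xi|^K}K-\lambda\,\xi\cdot(P-\xi).
\]
By Taylor's formula and the strict convexity of $|X|^K$, we have $0\le\Psi\le C|P-\xi|^2$ everywhere and $\Psi\ge c$ on $S$. Inequality \eqref{eq:bernstein} says that
\begin{equation}\label{eq:entropy}
\Psi_t+\tfrac12h^2\le\partial_i\big(F_i-\lambda\,\xi_i\cdot u_t\big)+C|f|^2,\qquad F_i=v^Kd\,a_{ij}\ell_j+g_i .
\end{equation}
We have $|F|\le CH$. The system allows us to rewrite $F$ as
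\[
F_i=v^{K-2}u_i\cdot u_t+v^{K-2}d\,(u_k\cdot u_{ik}-u_i\cdot u_{kk}).
\]
It follows that
\begin{equation}\label{eq:flux}
F_i=\lambda\omega\,\xi_i\cdot u_t+\lambda\,d(|\xi|)\,\partial_k(\xi_k\cdot W_i-\xi_i\cdot W_k)+R_i,\qquad|R|\le C|P-\xi|H .
\end{equation}
Indeed, outside $S$ we have $\omega=1$ and $\partial_kW_i=u_{ik}$, and \eqref{eq:flux} is obtained by freezing the coefficients at $\xi$. On $S$, both $F$ and the first two terms on the right are bounded by $CH$, and $|P-\xi|\ge\frac14$.

The second term on the right of \eqref{eq:flux} is divergence free, by antisymmetry. The first term cancels the part $\omega u_t$ of $u_t$ in \eqref{eq:entropy}. We have no bound for the other part, and we write it as
\[
(1-\omega)u_t=\partial_t\big((1-\omega)y\big)+\omega_ty .
\]
So \eqref{eq:entropy} becomes
\[
\partial_t\Big[\Psi+\lambda\,\partial_i\big((1-\omega)\,\xi_i\cdot y\big)\Big]+\tfrac12h^2\le\partial_i\big(R_i-\lambda\,\omega_t\,\xi_i\cdot y\big)+C|f|^2 .
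\]

Take a smooth $\zeta$ with $0\le\zeta\le1$ and $|\nabla\zeta|^2+|\zeta_t|\le Cr^{-2}$, which equals $1$ in $Q_r$ and vanishes near the parabolic boundary of $Q_{2r}$. Let $\varphi=\zeta^{4n+1}$ and $\phi=\lambda\varphi_i\,\xi_i\cdot y$. Multiplying by $\varphi$ and integrating over $Q_{2r}$, we obtain
\begin{multline*}
\int_{B_{2r}\times\{0\}}\big(\Psi\varphi-(1-\omega)\phi\big)+\frac12\iint h^2\varphi\\
\le\iint\Big(\Psi\varphi_t-R_i\varphi_i+C|f|^2\varphi-\lambda(1-\omega)\varphi_{it}\,\xi_i\cdot y+\omega_t\phi\Big).
\end{multline*}

We estimate the three terms that contain $y$. On $S$, Young's inequality gives
\[
|\phi|\le C_r\sigma\zeta^{4n}\le\Psi\varphi+C_r\sigma^{4n+1}.
\]
So the integral at $t=0$ is at least $-C_r\sigma^{4n+1}$. The term with $\varphi_{it}$ is at most $C_r\sigma|S|\le C_r\sigma\delta^2$. Finally, $|\nabla\phi|\le C|P-\xi||\nabla\varphi|+C_r\sigma$, and $\omega$ is constant outside $S$. So \eqref{eq:chain} gives
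\[
\iint\omega_t\phi\le C\iint_S\big(H|\nabla\phi|+H^2|\phi|\big)\le C\iint H|P-\xi||\nabla\varphi|+C_r\sigma\delta^2,
\]
where we used $\iint_SH\le|S|^{1/2}\delta\le4\delta^2$. Both $\sigma^{4n+1}$ and $\sigma\delta^2$ are multiples of $\delta^{2+1/(2n)}$. Altogether,
\[
\iint h^2\varphi\le C\iint_{Q_{2r}}\Big(r^{-2}|P-\xi|^2+H|P-\xi||\nabla\varphi|+|f|^2\Big)+C_r\delta^{2+1/(2n)} .
\]
Since $|\nabla\varphi|^2\le Cr^{-2}\varphi$, Young's inequality finishes the proof.
\end{proof}

We can now run a blow-up argument in the manner of Giusti--Miranda \cite{GM}.

\begin{lemma}\label{lem:decay}
There are universal $\theta\in(0,\frac14)$ and $\delta_1>0$ with the following property. Suppose that
\[
\tfrac23\le|\xi|\le1,\qquad0<\delta\le\delta_1,\qquad E(1,\xi)\le\delta^2,\qquad\|f\|_{L^2(Q_1)}\le\delta_1\delta .
\]
Then $\bar\xi=\fint_{Q_{2\theta}}P$ satisfies $|\bar\xi|\le1$, $|\bar\xi-\xi|\le\theta^{-(n+2)/2}\delta$ and $E(\theta,\bar\xi)\le\theta\delta^2$.
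\end{lemma}

\begin{proof}
Only the last inequality needs proof. Fix $\theta$, and suppose that no $\delta_1$ works. Then there are counterexamples $u^m,\xi^m,\delta_m$ with $\delta_m\to0$ and $f^m/\delta_m\to0$ in $L^2(Q_1)$. Let
\[
w^m=\frac{P^m-\xi^m}{\delta_m},\qquad W^m=\omega(P^m)(P^m-\xi^m).
\]
Lemma \ref{lem:compact} applies to $W^m/\delta_m$ and to $(1-\omega(P^m))/\delta_m$. The second sequence is supported on sets $S^m$ with $|S^m|\le C\delta_m^2$. Being relatively compact, it tends to zero in $L^2(Q_1)$. Hence, along a subsequence, $w^m\to w$ strongly and $\nabla W^m/\delta_m\rightharpoonup\nabla w$ weakly in $L^2(Q_1)$. The last component of $w$ is constant, and the others satisfy $\partial_jw_i=\partial_iw_j$.

Write the system as $u^m_t=\mathcal A_m^{ij}(P^m)u^m_{ij}+f^m$, where
\[
\mathcal A_m^{ij}(X)e=d_m(|X|)\Big(\delta_{ij}e+b_m(|X|)\frac{X_j\cdot e}{|X|^2}X_i\Big),\qquad e\in\R^N .
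\]
We may assume that $\mathcal A_m^{ij}(\xi^m)\to\mathcal A^{ij}$. By \eqref{eq:structure}, $|\mathcal A|\le C$ and $\mathcal A^{ij}e_j\cdot e_i\ge c\sum_i|e_i|^2$. Apply \eqref{eq:chain} to the components of $W^m_l$, with $\phi\in C_c^\infty(B_1\times(-1,0))$. Outside $S^m$, the integrand $\partial_k(\phi G_k)\cdot u_t$ is the corresponding component of $\phi_lu^m_t$. Therefore
\[
\Big|\iint\big(\phi_tW^m_l-\phi_l\,\mathcal A_m^{ij}(\xi^m)\partial_jW^m_i\big)\Big|\le C_\phi\iint\big(|P^m-\xi^m|H^m+(H^m)^2+|f^m|\big)=o(\delta_m).
\]
In the limit, $\partial_tw_l=\mathcal A^{ij}\partial_{lj}w_i=\mathcal A^{ij}\partial_{ij}w_l$. This is a strongly parabolic system with constant coefficients. By the interior estimates for such systems \cite{Sc}, the first derivatives of $w$ in $Q_{1/2}$ are bounded by $C\|w\|_{L^2(Q_1)}\le C$. Thus
\[
\lim_{m\to\infty}\delta_m^{-2}\fint_{Q_{2\theta}}|P^m-\bar\xi^m|^2\le C\theta^2 .
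\]
For large $m$, \eqref{eq:small} holds with $\bar\xi^m$ and $C_\theta\delta_m$ in place of $\xi$ and $\delta$. Lemma \ref{lem:cacc} with $r=\theta$ then gives $\limsup\delta_m^{-2}E(\theta,\bar\xi^m)\le C\theta^2$. This is a contradiction if $\theta$ was chosen with $C\theta<1$.
\end{proof}

Let $\beta=\min\{\frac12,1-\frac{n+2}q\}$.

\begin{corollary}\label{cor:nondegenerate}
There is a universal $\mu\in(0,\frac12)$ such that if $|\{v\le1-\mu\}\cap Q_1|\le\mu$ and $\|f\|_{L^q(Q_1)}\le\mu$, then for all $(x,t)\in Q_1$,
\[
|\nabla u(x,t)-\nabla u(0,0)|\le C\big(|x|^\beta+|t|^{\beta/2}\big),\qquad|u(0,t)-u(0,0)|\le C|t|^{(1+\beta)/2}.
\]
\end{corollary}

\begin{proof}
Fix $\delta\le\delta_1$ with $\theta^{-(n+2)/2}\delta\sum_{j\ge0}\theta^{j\beta}\le\frac13$. Let $z\in Q_{1/4}$ and $r_j=\theta^j/4$, and let $E_z$ denote the excess on cylinders centered at $z$. If $\mu$ is small, Lemma \ref{lem:start} gives $\xi^0$ with $|\xi^0|=1$ and $E_z(r_0,\xi^0)\le\delta^2$. By \eqref{eq:fscale}, the source of the $(1,r_j)$-rescaling at $z$ has $L^2(Q_1)$ norm at most $C\mu r_j^\beta\le\delta_1\delta\theta^{j\beta}$. Since $\theta\le\theta^{2\beta}$, Lemma \ref{lem:decay} gives by induction vectors $\xi^j$ with
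\[
\tfrac23\le|\xi^j|\le1,\qquad E_z(r_j,\xi^j)\le\delta^2\theta^{2j\beta},\qquad|\xi^{j+1}-\xi^j|\le\theta^{-(n+2)/2}\delta\theta^{j\beta}.
\]
Their limit is $P(z)$. Hence $v(z)\ge\frac23$, and $E_z(r,P(z))\le Cr^{2\beta}$ for $r\le\frac14$.

Let $r\le\frac18$. For $z\in Q_r$ we have $Q_r(z)\subset Q_{2r}$, and so $|P(z)-P(0,0)|\le Cr^\beta$. In particular, for $-r^2<t\le0$, the mean of $u(\cdot,t)$ over $B_r$ differs from $u(0,t)$ by at most $Cr^{1+\beta}$. Since $v\ge\frac23$ in $Q_r$, the oscillation of this mean is at most
\[
r^2\fint_{Q_r}|u_t|\le Cr^2\fint_{Q_r}H\le Cr^{1+\beta}.
\]
This proves both estimates in $Q_{1/8}$. In the rest of $Q_1$ they follow from $v\le1$ and Lemma \ref{lem:time}.
\end{proof}

The two cases combine as follows.

\begin{theorem}\label{thm:holder}
There are universal $\nu_0,\alpha\in(0,1)$ with the following property. If $u$ is a solution in $Q_1$ with $v\le1$ and $\|f\|_{L^q(Q_1)}\le\nu_0$, then for all $(x,t)\in Q_1$,
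\[
|\nabla u(x,t)-\nabla u(0,0)|\le C\big(|x|^\alpha+|t|^{\alpha/2}\big),\qquad|u(0,t)-u(0,0)|\le C|t|^{(1+\alpha)/2}.
\]
\end{theorem}

\begin{proof}
Take $\mu$ from Corollary \ref{cor:nondegenerate}, and then $\nu,\tau_1,\rho$ from Lemma \ref{lem:degenerate}. Let $\nu_0=\min\{\mu,\nu\}$. Choose $\tau>0$, and then $\alpha\in(0,\beta]$, such that
\[
\tau\le\tau_1\rho^\Lambda,\qquad\tau^{q-n-2}\le\rho^{\Lambda q},\qquad\rho\le(\tau^2\rho)^\alpha .
\]
Let $u^j$ be the $(\rho^j,\tau^j)$-rescaling of $u$. It describes $u$ in the cylinder
\[
\mathcal Q_j=B_{\tau^j}\times(-T_j,0],\qquad T_j=\tau^{2j}/d(\rho^j).
\]
By \eqref{eq:growth}, $\tau^2\rho\le T_{j+1}/T_j\le\tau_1^2$. By \eqref{eq:growth} and \eqref{eq:fscale}, the source of $u^j$ has $L^q(Q_1)$ norm at most $\nu_0$. Since $\rho^jd(\rho^j)\le1$, we also have
\begin{equation}\label{eq:exponents}
\rho^j\le\tau^{j\alpha},\qquad\rho^j\le T_j^\alpha\le T_j^{\alpha/2},\qquad(\rho\tau)^j\le(\rho^jT_j)^{1/2}\le T_j^{(1+\alpha)/2}.
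\end{equation}

Suppose that $v\le\rho^j$ in $\mathcal Q_j$. If $u^j$ satisfies the measure condition of Lemma \ref{lem:degenerate}, then $v\le\rho^{j+1}$ in $\mathcal Q_{j+1}$. As $v(0,0)>0$, there is a first index $k\ge0$ at which the condition fails. Then $v\le\rho^j$ in $\mathcal Q_j$ for all $j\le k$, and Corollary \ref{cor:nondegenerate} applies to $u^k$. Thus, in $\mathcal Q_k$,
\begin{align*}
|\nabla u(x,t)-\nabla u(0,0)|&\le C\rho^k\big((|x|/\tau^k)^\alpha+(|t|/T_k)^{\alpha/2}\big),\\
|u(0,t)-u(0,0)|&\le C(\rho\tau)^k(|t|/T_k)^{(1+\alpha)/2},
\end{align*}
and \eqref{eq:exponents} gives the theorem there.

Now let $j<k$. In $\mathcal Q_j\setminus\mathcal Q_{j+1}$, either $|x|\ge\tau^{j+1}$ or $|t|\ge T_{j+1}\ge cT_j$. So
\[
|\nabla u(x,t)-\nabla u(0,0)|\le2\rho^j\le C\big(|x|^\alpha+|t|^{\alpha/2}\big).
\]
If $T_{j+1}\le|t|<T_j$, then Lemma \ref{lem:time} for $u^j$ gives $|u(0,t)-u(0,0)|\le C(\rho\tau)^j\le C|t|^{(1+\alpha)/2}$.
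\end{proof}

\section{Lipschitz estimates in space}\label{sec:lip}

A bound for the gradient follows from Theorem \ref{thm:holder} by scaling.

\begin{lemma}\label{lem:lip}
Let $u$ be a solution in $Q_1$ with $\eps\le1$ and $\|u\|_{L^\infty(Q_1)}+\|f\|_{L^q(Q_1)}\le L$. Then $v\le C_L$ in $Q_{3/4}$.
\end{lemma}

\begin{proof}
Let $\varrho(x,t)=\frac78-\max\{|x|,|t|^{1/2}\}$, and let $\varrho^2v$ attain its maximum over $\overline{Q_{7/8}}$ at $z_0$. Put $\varrho_0=\varrho(z_0)$ and $M=4v(z_0)$. Then $v\le M$ in $Q_{\varrho_0/2}(z_0)$. It suffices to show that $\varrho_0^2M<4\Gamma^2$ for some large $\Gamma\ge2$ depending only on $L$ and universal constants.

Suppose that $\varrho_0^2M\ge4\Gamma^2$, and let $r=\Gamma/M$. Then $M\ge4\Gamma^2$, $r\le\varrho_0/2$, and $r^2/d(M)\le\Gamma^2/M\le\varrho_0^2/4$. So the $(M,r)$-rescaling $\tilde u$ at $z_0$ satisfies, in $Q_1$,
\[
\tilde v\le1,\qquad\|\tilde f\|_{L^q}^q\le\frac{L^q}M,\qquad|\tilde u|\le\frac L\Gamma,\qquad|\nabla\tilde u(0,0)|\ge\frac14-\frac1M\ge\frac18 .
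\]
For large $\Gamma$, Theorem \ref{thm:holder} applies to $\tilde u$. Together with the last inequality, it gives $\osc_{B_1}\tilde u(\cdot,0)\ge c$. This contradicts $|\tilde u|\le L/\Gamma$ when $\Gamma$ is large.
\end{proof}

\begin{corollary}\label{cor:apriori}
Under the assumptions of Lemma \ref{lem:lip}, $u$ satisfies the estimates of Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
Let $M=\max\{1,C_L,(L/\nu_0)^q\}$ and $r=\frac14\min\{1,d(M)^{1/2}\}$. By Lemma \ref{lem:lip} and \eqref{eq:fscale}, Theorem \ref{thm:holder} applies to the $(M,r)$-rescaling of $u$ at any point of $Q_{1/2}$. This gives the estimates for pairs of points whose distance is less than a constant $c_L$. The general case follows by joining the two points with a chain of bounded length.
\end{proof}

\section{Approximation and existence}\label{sec:approx}

\begin{definition}\label{def:limit}
A continuous map $u$ is a \emph{limit solution} of \eqref{eq:general} if the following holds for every cylinder $Q=Q_r(z)$ whose closure lies in the domain of $u$. There are smooth solutions $u^m$ of \eqref{eq:reg} in $Q$, with $v^m>0$, $\eps_m\to0$ and $f^m\to f$ in $L^q(Q)$, such that $u^m\to u$ uniformly in $Q$.
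\end{definition}

Every smooth solution without critical points is a limit solution. So is every viscosity solution of \eqref{eq:model} with $N=1$ and $f=0$, by \cite[Section 5]{IJS}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z\in Q_{1/2}$. Apply Corollary \ref{cor:apriori} to the $(1,\frac14)$-rescalings of the approximating solutions in $Q_{1/4}(z)$. By the Arzel\`a--Ascoli theorem, $\nabla u^m\to\nabla u$ uniformly in $Q_{1/8}(z)$, and the estimates pass to the limit there. A covering argument gives them in $Q_{1/2}$.
\end{proof}

Inequality \eqref{eq:energy}, after scaling, bounds $\nabla^2u^m$ and $u^m_t$ in $L^2_{\rm loc}(\{\nabla u\ne0\})$. So a limit solution satisfies \eqref{eq:general} almost everywhere in $\{\nabla u\ne0\}$.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Let $M_0=1+\|\nabla u_0\|_{L^\infty}$. Extend $u_0$ from $[-m,m]^n$ by even reflections, and mollify. This gives smooth $4m$-periodic maps $u_0^m$ with $|\nabla u_0^m|\le M_0-1$ and $u_0^m\to u_0$ locally uniformly. Take $f^m\in C_c^\infty((-m,m)^n\times(0,\infty))$ converging to $f$ in $L^q$, and extend them $4m$-periodically. With $\eps=1/m$, \eqref{eq:reg} is a strongly parabolic quasilinear system with smooth coefficients. It has a smooth periodic solution $u^m$ with these data on a maximal interval $[0,T_m)$; see \cite[Chapter 15]{Ta}.

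Fix $T>0$. We claim that there is $M$, independent of $m$, such that $v^m<M$ for $t<\min\{T,T_m\}$ and all large $m$. Let $R\ge1$ be the constant in Lemma \ref{lem:time}, and let $\nu$ be given by Lemma \ref{lem:short} for this $R$ and $\sigma=\frac12$. For $M>M_0$, put $r=(2Td(M)/\nu)^{1/2}$ and take $m\ge r$. Suppose that $v^m$ first reaches $M$ at $(x_0,t_0)$, with $t_0<T$. Let $\tilde u$ be the $(M,r)$-rescaling of $u^m(x_0+\cdot,\cdot)-u^m(x_0,0)$ on $B_r\times[0,t_0]$. Its time interval has length at most $\nu/2$, and by \eqref{eq:fscale},
\[
\|\tilde f\|_{L^q}^q\le C_{T,f}\,\frac{d(M)^{(q-n-2)/2}}{M\,(Md(M))^{q-1}}\le\frac{C_{T,f}}M .
\]
For large $M$, Lemma \ref{lem:time} gives $|\tilde u|\le R$, and Lemma \ref{lem:short} then gives $1\le2(M_0/M)^K+\frac12$. This is false for large $M$, which proves the claim.

By Corollary \ref{cor:time} and scaling, the maps $u^m$ are $\frac12$-H\"older continuous in time on $[0,\min\{T,T_m\})$, uniformly in $m$. If $T_m\le T$, then Corollary \ref{cor:apriori} shows that the coefficients of the system are uniformly H\"older continuous on $[T_m/2,T_m)$. The Schauder estimates for linear systems \cite{Sc} then bound all derivatives of $u^m$ as $t\to T_m$, which contradicts the maximality of $T_m$. Thus $T_m>T$ for large $m$. Since $T$ is arbitrary, a subsequence of $u^m$ converges locally uniformly in $\R^n\times[0,\infty)$, and its limit is the desired solution.
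\end{proof}

\begin{remark}
For \eqref{eq:model} with $f=0$ we may take $f^m=0$, and then the solution also satisfies the system across its critical set. Indeed, multiplying \eqref{eq:reg} by $v^{-\kappa}u_t\eta^2$, with $\eta$ compactly supported, gives
\[
\iint v^{-\kappa}|u_t|^2\eta^2\le C_\eta\iint_{\operatorname{supp}\eta}\big(v^p+v^{2p-2+\kappa}\big).
\]
Both exponents on the right are positive. So a subsequence of $(v^m)^{-\kappa/2}u^m_t$ has a weak limit $Z$ in $L^2_{\rm loc}$. If $\kappa\ge0$, then $u_t=|\nabla u|^{\kappa/2}Z$. If $\kappa\le0$, then $\diver(|\nabla u|^{p-2}\nabla u)=|\nabla u|^{-\kappa/2}Z$. In particular, $u$ is a weak solution when $\kappa=0$.
\end{remark}

\appendix
\section{Appendix}

We show that Theorem \ref{thm:main} fails for \eqref{eq:model} when $\kappa\le1-p$, that is, when $\gamma\le-1$. The example has $N=1$ and $f=0$, and depends on one space variable $x$.

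Since $\gamma\le-1$, the equation $(p-1)w'=w^{-\gamma}(w-1)$ has a decreasing solution $w:\R\to(0,1)$ with $w(-\infty)=1$ and $w(+\infty)=0$. Moreover, $1-w$ decays exponentially at $-\infty$. For $k\ge1$, let
\[
u^k(x,t)=x-\frac1k\int_{-\infty}^{kx+k^2t}(1-w(s))\,ds .
\]
Then $u^k_x=w(kx+k^2t)\in(0,1)$ and $u^k_t=(p-1)(u^k_x)^\gamma u^k_{xx}$. So the $u^k$ are smooth solutions without critical points. They are uniformly bounded in $Q_1$, because $kx+k^2t\le k$ there. However, $u^k_x(\cdot,0)$ converges to a step function as $k\to\infty$.

\begin{thebibliography}{99}\small

\bibitem{ABM} M. Akman, A. Banerjee and I. H. Munive, Borderline gradient continuity for the normalized $p$-parabolic operator, \emph{J. Geom. Anal.} 33 (2023).

\bibitem{At} A. Attouchi, Local regularity for quasi-linear parabolic equations in non-divergence form, \emph{Nonlinear Anal.} 199 (2020).

\bibitem{AP} A. Attouchi and M. Parviainen, H\"older regularity for the gradient of the inhomogeneous parabolic normalized $p$-Laplacian, \emph{Commun. Contemp. Math.} 20 (2018).

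\bibitem{AR} A. Attouchi and E. Ruosteenoja, Gradient regularity for a singular parabolic equation in non-divergence form, \emph{Discrete Contin. Dyn. Syst.} 40 (2020).

\bibitem{Ch} H. J. Choe, H\"older regularity for the gradient of solutions of certain singular parabolic systems, \emph{Comm. Partial Differential Equations} 16 (1991).

\bibitem{DF} E. DiBenedetto and A. Friedman, H\"older estimates for nonlinear degenerate parabolic systems, \emph{J. Reine Angew. Math.} 357 (1985).

\bibitem{DPZZ} H. Dong, F. Peng, Y. R.-Y. Zhang and Y. Zhou, Hessian estimates for equations involving $p$-Laplacian via a fundamental inequality, \emph{Adv. Math.} 370 (2020).

\bibitem{FPS} Y. Feng, M. Parviainen and S. Sarsa, A systematic approach on the second order regularity of solutions to the general parabolic $p$-Laplace equation, \emph{Calc. Var. Partial Differential Equations} 62 (2023).

\bibitem{GM} E. Giusti and M. Miranda, Sulla regolarit\`a delle soluzioni deboli di una classe di sistemi ellittici quasi-lineari, \emph{Arch. Rational Mech. Anal.} 31 (1968).

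\bibitem{IJS} C. Imbert, T. Jin and L. Silvestre, H\"older gradient estimates for a class of singular or degenerate parabolic equations, \emph{Adv. Nonlinear Anal.} 8 (2019).

\bibitem{JS} T. Jin and L. Silvestre, H\"older gradient estimates for parabolic homogeneous $p$-Laplacian equations, \emph{J. Math. Pures Appl.} 108 (2017).

\bibitem{KL} H. Kim and S.-C. Lee, A priori estimates for solutions of degenerate fully nonlinear elliptic equations with $L^p$ data, arXiv:2605.20650.

\bibitem{KM} T. Kuusi and G. Mingione, New perturbation methods for nonlinear parabolic problems, \emph{J. Math. Pures Appl.} 98 (2012).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LLY} K.-A. Lee, S.-C. Lee and H. Yun, $C^{1,\alpha}$-regularity for solutions of degenerate/singular fully nonlinear parabolic equations, \emph{J. Math. Pures Appl.} 181 (2024).

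\bibitem{LY} S.-C. Lee and H. Yun, Time derivative estimates for normalized parabolic $p$-Laplace equations, arXiv:2609.15501.

\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{OSS} J. Ok, G. Scilla and B. Stroffolini, Regularity theory for parabolic systems with Uhlenbeck structure, \emph{J. Math. Pures Appl.} 182 (2024).

\bibitem{Sc} W. Schlag, Schauder and $L^p$ estimates for parabolic systems via Campanato spaces, \emph{Comm. Partial Differential Equations} 21 (1996).

\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} 146 (1987).

\bibitem{SY} V. \v{S}ver\'ak and X. Yan, Non-Lipschitz minimizers of smooth uniformly convex functionals, \emph{Proc. Natl. Acad. Sci. USA} 99 (2002).

\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

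\bibitem{Uh} K. Uhlenbeck, Regularity for a class of non-linear elliptic systems, \emph{Acta Math.} 138 (1977).

\bibitem{Wi} M. Wiegner, On $C^\alpha$-regularity of the gradient of solutions of degenerate parabolic systems, \emph{Ann. Mat. Pura Appl.} 145 (1986).

\end{thebibliography}

\end{document}
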